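# An Inverse-Square-Root Law for the Synchronization of Delayed-Feedback Nonlinear Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the synchronization window of two diffusively coupled optoelectronic oscillators narrows as the feedback gain $\beta$ increases. Worst-case estimates give a width of order $1/\beta$. We prove that for typical solutions the width is $\beta^{-1/2}$, up to powers of $\ln\beta$. For the noise-free equations, started after an arbitrarily small random perturbation of the history, we obtain matching upper and lower bounds on finite-time transverse Lyapunov exponents over any fixed number of delays. If the perturbation is repeated, however rarely, oscillators inside the window synchronize for all time, and for unequal coupling they do so from every initial state. Finally, we prove almost sure instability outside the window when the coupling fluctuates by an arbitrarily small fraction.

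**Keywords:** nonlinear dynamics, chaos, synchronization, time delay

## 1. Introduction

Chaotic communication links and sensor networks need oscillators that produce complex waveforms and can still be synchronized (Argyris *et al.* 2005, Sorrentino & Ott 2008). In a delayed-feedback oscillator these requirements compete. Raising the feedback gain makes the waveform more complex, but it also reduces the range of couplings that give synchrony.

Murphy *et al.* (2010) studied this question for two optoelectronic oscillators with coupling strengths $\kappa_1$ and $\kappa_2$. They showed that linear stability depends on the coupling only through $\mu=1-\kappa_1-\kappa_2$, and that synchrony is unconditional at $\mu=0$. Their experiments and simulations revealed a window around $\mu=0$ that narrows with the gain $\beta$. Our aim is to find the law of this narrowing.

Rigorous criteria for delay systems usually bound the nonlinearity by its largest slope (Pyragas 1998, Dutta & Bhalekar 2026), which here gives a width of order $1/\beta$. For long delays, asymptotic arguments give the criterion $|\mu|<e^{-\lambda_1\tau}$ (Flunkert *et al.* 2010, Heiligenthal *et al.* 2011), but the maximal Lyapunov exponent $\lambda_1$ must be found numerically (Vicente *et al.* 2005). Proofs of chaos in delay equations, such as that of Hénot *et al.* (2026), construct invariant sets and do not give growth rates along typical solutions.

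Simulations of the related Ikeda equation suggest that strong feedback acts like a random force, producing a signal of size $\sqrt\beta$ (Dorizzi *et al.* 1987, Lei & Mackey 2011). Jüngling *et al.* (2015) have modelled linearized delay equations by replacing their coefficients with noise. One can guess the exponent $1/2$ from this picture. To our knowledge, it has not been derived from the equations of the oscillator.

In §2 we describe the coupled system and the small perturbation that defines a typical solution. In §3 we view successive delay intervals as a chain of phases, and prove that perturbing only the first phase makes the whole chain mix. We deduce in §4 that the integrated feedback signal has the roughness of Brownian motion, although no noise enters after the first delay.

In §5 we prove that, for $|\mu|\ge\beta^{-1/2}$, each round trip amplifies a regular synchronization error by $|\mu|\sqrt\beta$, up to logarithmic factors. In §6 we establish the same threshold at infinite times, using rare repetitions of the perturbation and, for the converse, slight fluctuations of the coupling. Small noise has been used in a similar spirit to estimate Lyapunov exponents of maps (Blumenthal *et al.* 2017). In §7 we summarize the results and their limitations.

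## 2. Coupled optoelectronic oscillators

The model of Murphy *et al.* (2010) can be written as

$$\frac{d\mathbf u_i}{dt}=\mathbf A\mathbf u_i+\frac\beta2\,\mathbf B\,[1+\cos y_i(t-\tau)],\qquad i=1,2,\tag{2.1}$$

where the modulator phases are

$$y_1=2\mathbf C[(1-\kappa_1)\mathbf u_1+\kappa_1\mathbf u_2]+2\phi_0+w,\qquad y_2=2\mathbf C[(1-\kappa_2)\mathbf u_2+\kappa_2\mathbf u_1]+2\phi_0+w .$$

Here $\phi_0$ is the bias, and $w(t)$ is a perturbation, absent from the original model, that we specify below. We measure time in units of the lowpass time constant and write $\gamma=1/\tau_H<1$ for the high-pass rate. The bandpass filter then has

$$\mathbf A=\begin{bmatrix}-(1+\gamma)&-1\\ \gamma&0\end{bmatrix},\qquad \mathbf B=\begin{bmatrix}1\\0\end{bmatrix},\qquad \mathbf C=\begin{bmatrix}1&0\end{bmatrix}.$$

Thus $\mathbf{CB}=1$, and we may use a vector norm in which $|e^{\mathbf At}|\le e^{-\gamma t}$ for $t\ge0$.

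We change variables to

$$\mathbf u=(1-\kappa_1)\mathbf u_1+\kappa_1\mathbf u_2,\quad \Delta=\mathbf u_1-\mathbf u_2,\quad \delta=\mathbf C\Delta,\quad y=y_1,\quad \psi=y_1-y_2=2\mu\delta .$$

With $a(\psi)=1-\kappa_1+\kappa_1e^{-i\psi}$, equation (2.1) becomes

$$\frac{d\mathbf u}{dt}=\mathbf A\mathbf u+\frac\beta2\mathbf B\left[1+\operatorname{Re}\big(a(\psi)e^{iy}\big)\right]_{t-\tau},\tag{2.2}$$

$$\frac{d\Delta}{dt}=\mathbf A\Delta+\frac\beta2\mathbf B\operatorname{Re}\left[(1-e^{-i\psi})e^{iy}\right]_{t-\tau}.\tag{2.3}$$

If $\kappa_1=0$ or $\psi\equiv0$, then $a=1$ and (2.2) describes an isolated oscillator. Linearizing (2.3) about such a solution gives the transverse equation

$$\frac{d\Delta}{dt}=\mathbf A\Delta-\mu\beta\,\mathbf B\,\sin y(t-\tau)\,\delta(t-\tau).\tag{2.4}$$

The case $\mu=1$ governs the maximal Lyapunov exponent. Complex values of $\mu$ describe the transverse modes of larger networks (Pecora & Carroll 1998).

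Since $|1-e^{-i\psi}|\le|\psi|$, all solutions synchronize when $|\mu|\beta\int_0^\infty|\mathbf Ce^{\mathbf At}\mathbf B|\,dt<1$. The order $1/\beta$ cannot be improved if we demand stability of every solution. For $\phi_0=\pm\pi/4$ there is an equilibrium with $|\sin y|=1$, and it is transversely unstable once $|\mu|\beta$ exceeds a constant. A wider window therefore requires a notion of typical solution.

Let $I_j=[j\tau,(j+1)\tau]$, with the history given on $I_0$. Put $M=2|\mathbf B|/\gamma$. We call the history *admissible* if $|\mathbf u|$ and $|\Delta|$ are at most $M\beta$, and their derivatives are at most $(|\mathbf A|M+|\mathbf B|)\beta$. When $|a|\le1$, these bounds persist, and every solution satisfies them after a finite time.

A *burst* of amplitude $\sigma>0$ is the perturbation

$$w(t)=\sigma\,\xi_k(\beta t-k),\qquad k\le\beta t<k+1,\quad t\in I_0,\tag{2.5}$$

where the $\xi_k$ are independent Brownian bridges on $[0,1]$, conditioned on $|\xi_k|\le1$. It varies on the same time scale as the phase and never exceeds $\sigma$. Until §6 we set $w=0$ for $t>\tau$, so the burst merely selects an initial condition.

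Throughout, we fix $\tau$, $\gamma$, an arbitrarily small $\sigma$ and an arbitrarily large integer $m$, and take $\beta$ sufficiently large. Positive constants $c$ and $K$ are independent of $\beta$, $\mu$, $\phi_0$ and the admissible history. We write

$$\Lambda=|\mu|\sqrt\beta,\qquad L=(\ln\beta)^p,\qquad q=e^{-c(\ln\beta)^2},$$

where $p$ depends only on $m$. The constants $c$, $K$ and $p$ may change from line to line.

## 3. Space–time representation and mixing

Following Arecchi *et al.* (1992), we place successive delay intervals side by side. Let $\theta_j(s)=y(j\tau+s/\beta)$, so that $s$ is a fast time. Equation (2.2) gives

$$\theta_0(s)=F(s)+\sigma\xi_k(s-k),\qquad \frac{d\theta_j}{ds}=b_j+\operatorname{Re}\big(a_je^{i\theta_{j-1}}\big),\quad 1\le j\le n,\tag{3.1}$$

for any $n\le m$. Here $F$ is the unperturbed history of the phase, $b_j=1+2\mathbf{CAu}/\beta$ is evaluated in $I_j$, and $a_j=a(\psi)$ is evaluated in $I_{j-1}$.

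In this section we freeze $a_j$ and $b_j$. We assume that

$$|dF/ds|\le K,\qquad |b_j|\le K,\qquad a_0\le|a_j|\le1,$$

with $a_0>0$ fixed. On each *cell* $k\le s\le k+1$, these data range over a compact set, with $F$ taken modulo $2\pi$.

We regard $\Theta=(\theta_1,\dots,\theta_n)$ as a point of the torus $\mathbb T^n$. For any path $\xi$, the map $\Theta(0)\mapsto\Theta(1)$ shifts each coordinate by a function of the preceding ones. It is therefore a volume-preserving homeomorphism.

We first show that one cell of the burst spreads all the phases at once. The passage from controllability to a density is familiar from randomly forced equations (Agrachev *et al.* 2007, Kuksin *et al.* 2020).

**Lemma 1.** *Let $Z=\int_0^1\sin\theta_n\,ds$. Given $\Theta(0)=z$, the law of $(\Theta(1),Z)$ is at least $c$ times Lebesgue measure on a cube of side $r>0$. The first $n$ coordinates of its centre are $\varphi(z)$, where $\varphi$ is a volume-preserving homeomorphism. The constants $c$ and $r$ are uniform in $z$ and the data.*

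*Proof.* We treat $Z$ as one more link $\theta_{n+1}$, with $b_{n+1}=0$ and $a_{n+1}=-i$. Fix a zigzag path $\xi^*$ that vanishes at $0$ and $1$ and satisfies $|\xi^*|\le1/2$. Make it so steep that $F+\sigma\xi^*$ is piecewise strictly monotone for every allowed $F$.

Along this path no $\theta_j$ is constant on an interval. If it were, (3.1) would confine $\theta_{j-1}$ to a discrete set there. Then $\theta_{j-1}$ would also be constant, and eventually so would $\theta_0$. Hence each function $\Gamma_j=\operatorname{Im}(a_je^{i\theta_{j-1}})$ is nonzero on a dense set.

We claim that the derivative of $(\Theta(1),Z)$ with respect to $\xi$ is onto at $\xi^*$. Suppose that a vector annihilates its range, and use this vector as the final value for the adjoint equations

$$p_j'=\Gamma_{j+1}p_{j+1}\quad(1\le j\le n),\qquad p_{n+1}'=0 .$$

A variation $h$ of $\xi$ changes $\sum_jp_j(1)\theta_j(1)$ by $-\sigma\int_0^1p_1\Gamma_1h\,ds$. This vanishes for all $h$, so $p_1\equiv0$. Then $\Gamma_2p_2\equiv0$, so $p_2\equiv0$, and so on. The vector is zero, as claimed.

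The sine modes span a dense set of variations. By compactness, a fixed finite number of them already gives a surjective derivative, with a uniformly bounded right inverse. Split the unconditioned bridge as $\xi'+\xi''$, where $\xi'$ contains these modes, and split $\xi^*$ in the same way. The two random parts are independent, and $\xi'$ has a positive continuous density. With positive probability, $\xi''$ is as close as we wish, in the supremum norm, to the corresponding part of $\xi^*$.

For such $\xi''$ we apply the inverse function theorem to $n+1$ directions of $\xi'$, keeping the other directions near their reference values. The first and second derivatives are uniformly bounded. The end point therefore has a density bounded below on a fixed cube centred at its value for $\xi^*$. All the paths used can be taken to satisfy $|\xi|\le1$, so conditioning preserves the bound. ∎

**Lemma 2.** *From any starting point, and for any sequence of cell data, the law of $\Theta(k)$ is within $Ke^{-ck}$ of the uniform law in total variation.*

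*Proof.* By Lemma 1, the transition operator of one cell has the form $P=c_1T+(1-c_1)Q$, with a fixed $0<c_1<1$. Here $T$ applies $\varphi$ and adds a displacement uniform in a fixed cube, and $Q$ is a Markov operator. Both $P$ and $T$ preserve volume. Hence $Q$ does too, and it does not increase mean-square norms.

The nonconstant Fourier coefficients of the displacement have moduli uniformly less than one. Thus $P$ contracts the mean-square norm of functions with zero mean by a factor $1-c$.

Expand a product of $k$ such operators according to the first step $i$ at which $T$ occurs. That term has weight $c_1(1-c_1)^{i-1}$ and a uniformly bounded density after step $i$. At step $k$ it is within $K(1-c)^{k-i}$ of uniform. The term containing no $T$ has weight $(1-c_1)^k$. Summing these contributions proves the lemma. ∎

## 4. Diffusion of the feedback signal

We now return to (2.2) and (2.3). We assume $|\mu|\le\beta^{-1/2}$, and allow $a(\psi)$ to be any function with $a_0\le|a|\le1$ and Lipschitz constant at most one. An isolated oscillator is the case $\mu=0$, $a=1$. For a deterministic weight $|g(t)|\le1$, define

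$$G(t)=\sqrt\beta\int_0^tg(t')\,e^{iy(t')}\,dt' .$$

**Proposition 3.** *For any admissible history, the following hold on each of $I_1,\dots,I_m$ with probability at least $1-q$.*

*(i) For all $t$ and $t'$, $|G(t')-G(t)|\le L|t'-t|^{1/2}$.*

*(ii) For an isolated oscillator with $g=1$, every subinterval of length $\ell\ge\beta^{-1/2}$ contains points $t<t'$ such that*
$$|\operatorname{Im}G(t')-\operatorname{Im}G(t)|\ge\sqrt\ell/(\ln\beta)^2 .$$

*Proof.* **Cutting the loop.** On $I_j$, the pair $(\mathbf u,\Delta)$ solves an ordinary differential equation driven by its values on $I_{j-1}$. For $j\ge2$, its starting value depends on the whole burst. We first replace the $m$ starting values by fixed vectors with $|\mathbf u|,|\Delta|\le M\beta$. The phases up to fast time $k$ then depend only on $\xi_0,\dots,\xi_{k-1}$. We write $E_k$ for expectation conditional on these bridges.

Fix $n\le m$ and put
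$$X_k=\int_k^{k+1}g(n\tau+s/\beta)\,e^{i\theta_n(s)}\,ds$$
for each complete cell of $I_n$, with $X_k=0$ thereafter. Increments of $G$ between cell boundaries are sums of $\beta^{-1/2}X_k$.

**Freezing the coefficients.** The admissibility bounds give $|db_j/ds|\le K/\beta$ and $|da_j/ds|\le K|\mu|$. Let $\tilde\theta_j$ solve (3.1) from the state at time $k$, with the same $\theta_0$ and with $a_j,b_j$ frozen at that time. Since the chain is triangular, induction on $j$ gives

$$|\theta_j-\tilde\theta_j|(k+s)\le K(|\mu|+\beta^{-1})(1+s)^{j+1}.$$

Set $J=\lceil(\ln\beta)^2\rceil$ and $\eta=K(|\mu|+\beta^{-1})J^{m+1}$. The frozen increments then satisfy $|X_{k+i}-\tilde X_{k+i}|\le\eta$ for $0\le i\le J$.

Given the frozen state at the start of a cell, the mean of $\tilde X$ over that cell is $e^{i\tilde\theta_n}$ times a bounded function of the other phases. This has zero average on the torus. Lemma 2 therefore yields

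$$|E_kX_{k+i}|\le Ke^{-ci}+\eta,\qquad 0\le i\le J.$$

Following Gordin (1969), we define

$$\chi_k=\sum_{i=0}^{J-1}E_kX_{k+i},\qquad D_k=X_k+\chi_{k+1}-\chi_k-E_kX_{k+J}.$$

Both are bounded by a constant, and $E_kD_k=0$. Moreover,

$$X_k=D_k+\chi_k-\chi_{k+1}+O(\eta).\tag{4.1}$$

**The upper bound.** By Azuma's inequality, a sum of $N$ consecutive $D_k$ has modulus at most $\sqrt N\ln\beta$, except with probability $q$. Since $N\le\beta\tau$, we also have $N\eta\le L\sqrt N$. Summing (4.1), and taking a union over the at most $K\beta^2$ ranges of cells, proves (i) at cell boundaries. The bound $|dG/dt|\le\sqrt\beta$ handles incomplete cells and intervals shorter than one cell.

**The lower bound.** For an isolated oscillator, $\eta\le L/\beta$. Freezing at time $k$ and using the Markov property gives

$$\operatorname{Im}D_k=\operatorname{Im}\tilde X_k+\Psi_k\big(\tilde\Theta(k+1)\big)+O(J\eta),$$

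where the bounded function $\Psi_k$ is known at time $k$. By Lemma 1, $\operatorname{Im}\tilde X_k$ is spread over an interval of length $r$ for each value of $\tilde\Theta(k+1)$ in a cube. Subtracting a function of $\tilde\Theta(k+1)$ cannot remove this spread. Integrating over the cube gives

$$E_k(\operatorname{Im}D_k)^2\ge c.\tag{4.2}$$

By optional stopping, the martingale $\sum\operatorname{Im}D_k$ therefore moves a distance $H\ge1$ within $KH^2$ steps with conditional probability at least $1/2$.

In a range of $N\ge\sqrt\beta/2$ cells, take $H=\sqrt N/\ln\beta$. There are at least $c(\ln\beta)^2$ successive trials, and all fail with probability at most $q$. The other terms of (4.1) sum to at most $L$, which is much less than $H$. A union over ranges gives (ii), with the stronger lower bound $c\sqrt\ell/\ln\beta$.

**Closing the loop.** Changing the starting values by $\varepsilon$ changes $G$ by at most $(K\beta)^{m+1}\varepsilon$, by induction over the delay intervals. Choose a grid of starting values with spacing $\beta^{-m-3}$. It has at most $\beta^K$ points, so the preceding estimates hold at all of them except with probability $q$.

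Passing to the nearest grid point changes $G$ by $O(\beta^{-2})$, which is negligible on intervals of length at least $1/\beta$. The estimates thus hold for all starting values simultaneously, including those of the actual solution. ∎

## 5. Synchronization – transient dynamics

Once Proposition 3 holds, the remaining argument is deterministic. It controls a differential equation through oscillatory integrals, as in Catellier & Gubinelli (2016), and uses roughness for the lower bound, as in Hairer & Pillai (2013). We take $g=1$ and define

$$\|v\|_j=\sup_{I_j}|v|+\sup_{t\ne t'\in I_j}\frac{|v(t')-v(t)|}{|t'-t|^{1/2}} .$$

Suppose that (i) holds on $I_j$. Then, for $[t,t']\subset I_j$,

$$\left|\int_t^{t'}[v(s)-v(t)]\,dG(s)\right|\le L\,\|v\|_j\,(t'-t).\tag{5.1}$$

To see this, we refine the Riemann sum by repeated bisection (Young 1936). Each bisection changes the sum by at most $L\|v\|_j(t'-t)$. After $K\ln\beta$ bisections the pieces are shorter than $1/\beta$. The bound $|dG/dt|\le\sqrt\beta$ then leaves an error of at most $\|v\|_j(t'-t)$. The same proof applies to $\operatorname{Im}G$.

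On $I_{j+1}$, both (2.3) and (2.4) take the form $\Delta'=\mathbf A\Delta+\mathbf BR'(t-\tau)$, with

$$R(t)=\frac{\sqrt\beta}2\operatorname{Re}\int_{j\tau}^t(1-e^{-i\psi})\,dG\qquad\text{or}\qquad R(t)=-\mu\sqrt\beta\int_{j\tau}^t\delta\;d\operatorname{Im}G,$$

respectively. Because $\|1-e^{-i\psi}\|_j\le\|\psi\|_j$, equation (5.1) gives $\|R\|_j\le L\Lambda\|\Delta\|_j$ in both cases. With $t_0=(j+1)\tau$, variation of constants gives

$$\Delta(t)-e^{\mathbf A(t-t_0)}\Delta(t_0)=\mathbf BR(t-\tau)+\int_{t_0}^t\mathbf Ae^{\mathbf A(t-s)}\mathbf BR(s-\tau)\,ds .$$

We conclude that

$$\big\|\Delta-e^{\mathbf A(t-t_0)}\Delta(t_0)\big\|_{j+1}\le L\Lambda\,\|\Delta\|_j .\tag{5.2}$$

Without (i), the right-hand side can always be replaced by $K|\mu|\beta\sup_{I_j}|\Delta|$. Cancellation in the feedback has therefore saved a factor of nearly $\sqrt\beta$. The following theorem shows that it saves no more.

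**Theorem 1.** *Let an isolated oscillator start from any admissible history perturbed by one burst, and run without noise for $t>\tau$. With probability at least $1-q$, the following hold simultaneously for all complex $\mu$, all solutions of (2.4) with data on $I_1$, and all $1\le j\le m$.*

*(a) If $\Lambda\le1/L$, then*
$$\big|\Delta(t)-e^{\mathbf A(t-2\tau)}\Delta(2\tau)\big|\le L\Lambda\,\|\Delta\|_1\qquad(t\in I_{j+1}).$$

*(b) If $\Lambda\ge1$ and the nonzero data satisfy $\|\Delta\|_1\le\ln\beta\,\sup_{I_1}|\delta|$, then*
$$\frac{\Lambda^j}{L}\le\frac{\sup_{I_{j+1}}|\delta|}{\sup_{I_1}|\delta|}\le L\Lambda^j .$$

*(c) For unidirectional coupling, $\kappa_1=0$, both statements hold for the nonlinear equation (2.3). In (b) we require $|\psi|\le1/L$ on $I_1,\dots,I_j$.*

*Proof.* The phase $y$ does not depend on $\mu$ or $\Delta$, so a single application of Proposition 3 suffices. In case (a), inequality (5.2) gives $\|\Delta\|_{j+1}\le K\|\Delta\|_j$. Summing the at most $m$ deviations from free decay proves the claim.

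For (b), put $S_j=\sup_{I_j}|\delta|$ and normalize $S_1=1$. Inequality (5.2) gives $\|\Delta\|_{j+1}\le L\Lambda^j$, which is the upper bound.

Suppose inductively that $S_j\ge\Lambda^{j-1}/L$. Let $\ell$ be an inverse power of $\ln\beta$, and take an interval of length $\ell$ in $I_j$ containing a point where $|\delta|=S_j$. If the power is high enough, then $|\delta|\ge S_j/2$ throughout this interval. Choose $t<t'$ in it according to Proposition 3(ii). Since $\mathbf{CB}=1$,

$$\delta(t'+\tau)-\delta(t+\tau)=R(t')-R(t)+\int_{t+\tau}^{t'+\tau}\mathbf{CA}\Delta\,ds .$$

The integral is at most $L\Lambda^j\ell$ in modulus. By (5.1),

$$R(t')-R(t)=-\mu\sqrt\beta\,\delta(t)\,[\operatorname{Im}G(t')-\operatorname{Im}G(t)]+O(L\Lambda^j\ell).$$

Therefore $2S_{j+1}\ge\Lambda^j(\sqrt\ell/L-L\ell)$, where $L$ does not depend on $\ell$. A sufficiently high inverse power for $\ell$ completes the induction.

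For (c), the upper bounds are unchanged. In the leading term of $R(t')-R(t)$ we have $1-e^{-i\psi(t)}=i\psi(t)+O(\psi(t)^2)$. By (i) and (ii), the quadratic part has relative size at most $L|\psi(t)|$. It is negligible when $|\psi|$ is below a sufficiently high inverse power of $\ln\beta$. ∎

Well inside the window, the error thus follows the free decay of the filter, as it does exactly at $\mu=0$. For $|\mu|\ge\beta^{-1/2}$, part (b) gives the finite-time transverse and maximal Lyapunov exponents

$$\lambda_T=\frac1\tau\ln\big(|\mu|\sqrt\beta\big)+O(\ln\ln\beta),\qquad \lambda_1=\frac{\ln\beta}{2\tau}+O(\ln\ln\beta).\tag{5.3}$$

## 6. Synchronization over long times

We now apply independent bursts on $I_0,I_m,I_{2m},\dots$, with the same burst in both oscillators. Both their amplitude $\sigma$ and their duty cycle $1/m$ can be as small as we wish.

**Theorem 2.** *If $\Lambda\le1/L$, then*
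$$\limsup_{t\to\infty}\frac1t\ln|\Delta(t)|\le-\gamma+\frac K{\ln\beta}$$
*in each of the following cases:*

*(a) almost surely, for every solution of (2.4);*

*(b) almost surely, for the nonlinear system started from any continuous history, if $\kappa_1\in[0,1]$ is fixed and differs from $1/2$;*

*(c) with probability at least $1-q$, for the nonlinear system with any $\kappa_1\in[0,1]$, including symmetric coupling, if the history is admissible and $|\Delta|\le1$ on $I_0$.*

*Proof.* In (a) and (b), we wait until the solution is admissible and start counting from the next burst. In (b), $|a|\ge|1-2\kappa_1|$, which we take as $a_0$. In (c), we temporarily evaluate $a$ at $\psi$ clipped to $[-1,1]$, so that $|a|\ge\cos1$. Proposition 3 then applies in every case.

Call cycle $k$ *bad* if estimate (i) fails on any of $I_{km+1},\dots,I_{km+m}$. The last of these intervals carries the next burst. That burst is independent of burst $k$, so we condition on it and treat $e^{iw}$ as the weight $g$.

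Given the bursts before $k$, cycle $k$ is thus bad with probability at most $q$. This event is determined by the bursts up to $k+1$. Consequently, any $n$ specified cycles of the same parity are all bad with probability at most $q^n$.

Let $N_k$ count the bad cycles among the first $k$, and put $\varepsilon=(\ln\beta)^{-2}$. With $n=\lfloor\varepsilon k/2\rfloor+1$,

$$\Pr(N_k>\varepsilon k)\le2\binom knq^n\le2\left(\frac{2eq}\varepsilon\right)^n .$$

The sum over $k$ is at most $Kq/\varepsilon^2$. Hence $N_k\le\varepsilon k$ for all large $k$, almost surely. After reducing $c$ in the definition of $q$, the same bound holds for all $k$ with probability at least $1-q$.

Choose the power in the hypothesis so that the coefficient in (5.2) is at most $(\ln\beta)^{-2}$, and define

$$V_j=|\Delta((j+1)\tau)|+\frac{\|\Delta\|_j}{\ln\beta}.$$

If $I_j$ belongs to a good cycle, (5.2) gives $V_{j+1}\le(e^{-\gamma\tau}+K/\ln\beta)V_j$. In a bad cycle, the worst-case estimate gives $V_{j+1}\le\beta V_j$. Thus $N_k\le\varepsilon k$ implies

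$$V_{km+1}\le V_1\exp\left[-km\left(\gamma\tau-\frac K{\ln\beta}\right)\right],$$

which proves the asserted rate.

In case (c), these estimates give $V_j\le KV_1$ for all $j$, and $V_1\le K(1+|\mu|\beta)$. It follows that $|\psi|\le K(|\mu|+\Lambda^2)\ln\beta<1$ at all times. The clipping never acts, and the conclusion holds for the original equations. ∎

For the converse, we let the coupling change unpredictably by a small fraction once per round trip. On $I_j$ we replace $\mu$ by $\nu_j\mu$, where the $\nu_j$ are uniform on $[1-\epsilon,1+\epsilon]$ and independent of each other and of the bursts. Here $0<\epsilon<1$ is fixed and arbitrarily small.

The synchronous solution is unaffected. Since (5.2) is applied to one interval at a time, Theorem 2(a) remains valid, as does Theorem 2(b) for $\kappa_1=0$. To prove instability, we bound a polynomial below by one of its coefficients, in the spirit of Herman (1983).

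**Theorem 3.** *Let $m\ge2$, let $\mu$ be real with $\Lambda\ge1$, and let the coupling fluctuate as above. For a fixed $\mathbf v_0\ne0$, the solution of (2.4) with data $e^{\mathbf A(t-\tau)}\mathbf v_0$ on $I_1$ satisfies, almost surely,*
$$\limsup_{t\to\infty}\frac1t\ln|\Delta(t)|\ge c\ln\Lambda-K,$$
*where the constants may depend on $\epsilon$. In particular, synchrony is linearly unstable once $|\mu|$ exceeds a constant times $\beta^{-1/2}$.*

*Proof.* On $I_{j+1}$, the solution is the free decay of its starting value plus $\nu_j$ times a term driven by $I_j$. Thus $\Delta(n\tau)$ is affine in each $\nu_j$. For any vectors $\mathbf a$ and $\mathbf b$,

$$E|\mathbf a+\nu_j\mathbf b|^{-1/2}\le K\max(|\mathbf a|,|\mathbf b|)^{-1/2}.$$

Condition on the bursts, and let $\mathbf z_n$ be the coefficient in $\Delta(n\tau)$ of any monomial $\prod_{j\in S}\nu_j$. Integrating one variable at a time gives $E|\Delta(n\tau)|^{-1/2}\le K^n|\mathbf z_n|^{-1/2}$. By Markov's inequality and the Borel–Cantelli lemma,

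$$|\Delta(n\tau)|\ge(2K)^{-2n}|\mathbf z_n|\quad\text{for all large }n,\ \text{almost surely.}\tag{6.1}$$

The set $S$ may depend on the bursts. Its coefficient is obtained by keeping only the driven term for $j\in S$, and only the free term otherwise.

We choose $S$ among the indices $j=km+1$. On such an interval the coefficient has the form $e^{\mathbf A(t-j\tau)}\mathbf v$, with $\mathbf v$ determined before burst $k$. Its value at time $(j+2)\tau$ is $e^{2\mathbf A\tau}\mathbf v$ if we omit $j$. If we include $j$, it is

$$-\mu\sqrt\beta\int_0^\tau\mathbf f(s)\,d\operatorname{Im}G(j\tau+s),\qquad \mathbf f(s)=e^{\mathbf A(\tau-s)}\mathbf B\,\mathbf Ce^{\mathbf As}\mathbf v .\tag{6.2}$$

We take whichever choice has the larger norm.

Since $\mathbf C$ and $\mathbf{CA}$ are linearly independent, some component $f$ of $\mathbf f$ satisfies $\int_0^\tau f^2ds\ge c|\mathbf v|^2$. Also $|f|+|f'|\le K|\mathbf v|$. The starting state on $I_j$ is known before burst $k$, so (4.1) and (4.2) apply directly, with $\eta\le L/\beta$. Summation by parts gives

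$$\int_0^\tau f\,d\operatorname{Im}G=\beta^{-1/2}\sum_if(i/\beta)\operatorname{Im}D_i+O\big(L\beta^{-1/2}|\mathbf v|\big).$$

The martingale on the right has second moment at least $c|\mathbf v|^2$, by (4.2). Its fourth moment is at most $K|\mathbf v|^4$, by Azuma's inequality. The Paley–Zygmund inequality shows that (6.2) has norm at least $c\Lambda|\mathbf v|$ with conditional probability at least $c$.

Every cycle therefore multiplies the norm of the coefficient by at least $c$, and does so by at least $c\Lambda$ with conditional probability bounded below. The strong law for bounded martingale differences gives growth at a rate of at least $c\ln\Lambda-K$. Inequality (6.1) completes the proof. ∎

## 7. Conclusion

At high gain, the synchronization window of the optoelectronic oscillator has width $\beta^{-1/2}$, up to logarithmic factors. This exceeds the worst-case width by nearly $\sqrt\beta$. The reason is that one small perturbation randomizes the modulator phase over any fixed number of round trips, so that contributions to the error add like the steps of a random walk. For the noise-free equations, this gives the finite-time exponents (5.3). With rare bursts, it gives synchronization for all time at nearly the decay rate of the filter, and a converse for slightly fluctuating coupling.

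The results concern the continuous-time model, and we have not estimated how large $\beta$ must be. They therefore give no numerical prediction at the gains used by Murphy *et al.* (2010). We have also not proved the converse at infinite times for exactly constant coupling, or the law at infinite times without repeated bursts. A natural route to the latter would be a version of Lemma 2 that is uniform in the length of the chain.
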